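\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\bar{\mathbb{F}}_q}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cen}{Cen}

\title{Rational Components of Hurwitz Schemes by Pullback\\ and T\"urkelli's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T\"urkelli counted the $\Fq$-rational components of twisted Hurwitz schemes. Under the point-counting heuristic of Ellenberg and Venkatesh, he deduced a corrected form of Malle's conjecture for $\Fq(t)$. We give a short proof of his theorem which uses no Conway--Parker theorem, Schur multiplier, lifting invariant or group cohomology, and which does not need his splitting hypothesis. The main observation is that pullback along $t\mapsto t^{|G|^2}$ sends all $G$-covers with given inertia classes, unbranched at $0$ and $\infty$, into a single component. This comes from cutting a Cayley graph into closed paths in two ways.
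\end{abstract}

\section{Introduction}

Let $N\leq S_n$ be a transitive group, let $H$ be the stabilizer of a point, and let $q$ be a prime power coprime to $|N|$. An \emph{$N$-extension} is a Galois extension $K/\Fq(t)$, inside a fixed separable closure, together with an isomorphism $\Gal(K/\Fq(t))\cong N$. Forgetting the isomorphism would change our counts by a factor of at most $|\Aut(N)|$. Write $\cZ_N(\Fq,X)$ for the number of $N$-extensions such that the discriminant of $K^H/\Fq(t)$ has norm less than $X$.

The \emph{index} $\ind(g)$ of $g\in S_n$ is $n$ minus the number of orbits of $g$. For a nontrivial subgroup $G\leq N$, let $1/a(G)$ be the least index of a nontrivial element of $G$, and let $\mathcal{C}(G)$ be the set of conjugacy classes of $G$ having this index. The function field form of Malle's conjecture \cite{Ma} predicts
$$\cZ_N(\Fq,X)\asymp X^{a(N)}(\log X)^{b(N,\Fq)-1},$$
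where $b(N,\Fq)$ is the number of orbits of $C\mapsto C^q$ on $\mathcal{C}(N)$.

Kl\"uners \cite{Kl} found that this power of $\log X$ can be too small; over $\Fq(t)$, the excess comes from extensions which enlarge the constant field. To account for them, fix a normal subgroup $G\neq 1$ of $N$ with cyclic quotient. Call $K$ an \emph{$N_G$-extension} if $K^G$ is its largest constant subextension, and let $\cZ_{G,N}(\Fq,X)$ be the contribution of these extensions to $\cZ_N(\Fq,X)$. Each generator $\theta=\nu G$ of $N/G$ gives an index-preserving permutation
$$t_\theta(C)=\nu^{-1}C^q\nu$$
of the conjugacy classes of $G$. Let $b_\theta$ be the number of its orbits on $\mathcal{C}(G)$, and put $b(G,N,\Fq)=\max_\theta b_\theta$.

Ellenberg and Venkatesh \cite{EV} proposed counting extensions by applying the following \emph{heuristic} to the components of Hurwitz schemes.

\medskip
(A)\quad A geometrically connected $\Fq$-scheme of dimension $k$ has $q^k$ rational points.
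\medskip

\noindent We give a new proof of the following theorem, which is T\"urkelli's \cite[Theorem 1.2]{Tu} when $G$ splits in $N$. Implied constants may depend on $N$ and $q$, and $X$ tends to infinity.

\begin{thm}\label{main}
Assume {\rm (A)}. Then
$$\cZ_{G,N}(\Fq,X)\asymp X^{a(G)}(\log X)^{b(G,N,\Fq)-1}.$$
\end{thm}

Of course (A) is not literally true of all schemes. As in \cite{Tu}, it is used once, to replace $\cZ_{G,N}$ by a weighted count $\cZ'_{G,N}$ of components. The content of the theorem is the unconditional estimate for $\cZ'_{G,N}$, which is \cite[Theorem 4.3]{Tu} and Theorem \ref{count} below. The two corollaries stated in the introduction of \cite{Tu} follow; the first is due to Ellenberg and Venkatesh.

\begin{cor}\label{corEV}
Assume {\rm (A)}. Then $\cZ_{N,N}(\Fq,X)\asymp X^{a(N)}(\log X)^{b(N,\Fq)-1}$.
\end{cor}

\begin{cor}\label{corKl}
Assume {\rm (A)}. If $N=C_3\wr C_2\leq S_6$ and $q\equiv 2\pmod 3$, then $\cZ_N(\Fq,X)\asymp X^{1/2}\log X$.
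\end{cor}

The difficulty in the theorem is to find enough components defined over $\Fq$. In \cite{EV} and \cite{Tu} they come from the Conway--Parker theorem \cite[Appendix]{FV}, applied to an auxiliary group whose Schur multiplier is generated by commutators. T\"urkelli must also make that group compatible with $N$, which he does by Shapiro's lemma. Landesman and Levy \cite{LL} have since used homological stability to prove his prediction for $\cZ_N$ without (A) when $q$ is large, a deeper result which we do not reprove. They count components by the lifting invariant of Ellenberg, Venkatesh and Westerland \cite{Wo}. That method needs a theorem of Conway--Parker type together with the Galois action on the invariant. Over number fields, rational components have also been constructed by degeneration and patching, by Fried \cite{Fr}, D\`ebes--Emsalem \cite{DE}, Cau \cite{Cau} and Seguin \cite{Se}.

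Like Fried, we recognize a rational component by a Galois-stable set of special covers belonging to it. Our special covers are just the pullbacks along $t\mapsto t^{m^2}$, where $m=|G|$. They lie in one component because, for any tuple with product one,
$$(g_1,\dots,g_k)\text{ repeated $m$ times is braid equivalent to }(\underbrace{g_1,\dots,g_1}_{m},\dots,\underbrace{g_k,\dots,g_k}_{m}).$$
This identity is modelled on Schur's transfer argument, which shows that $u\mapsto u^m$ is a homomorphism on a group with a central subgroup of index $m$. Its proof uses the switching of closed paths familiar from the theory of Euler tours (compare \cite{Ko}). We do not know of an earlier appearance of the identity, or of this use of pullback. With it, we never have to classify components or change the group $G$.

In Section 2, we recall the basic properties of Hurwitz schemes, on which the earlier proofs also rest, and we match $N_G$-extensions with points of T\"urkelli's twists by a direct count. In Section 3, we bound the number of components and construct rational ones. In Section 4, we prove Theorem \ref{main} by summing geometric series, and deduce the corollaries.

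\section{Hurwitz Schemes and Their Twists}

From now on $m=|G|\geq 2$, and $\theta$ denotes a generator of $N/G$. Let $W$ be the ring of Witt vectors of $\Fb$, and fix an embedding $W\subset\CC$.

A \emph{$G$-cover} is a geometrically connected Galois branched cover $Y\to\PP$, with $Y$ smooth and projective, whose group is identified with $G$. In a family of $G$-covers, the branch divisor is required to be \'etale over the base. The root of unity $e^{2\pi i/m}\in W$ singles out a generator of each inertia group of a $G$-cover over $\Fb$ or $\CC$. It therefore attaches a nontrivial conjugacy class of $G$ to each branch point.

\begin{dfn}
A \emph{Nielsen tuple} is an unordered list $\bar C=(C_1,\dots,C_k)$ of nontrivial conjugacy classes of $G$. We set $|\bar C|=k$ and $r(\bar C)=\sum_i\ind(C_i)$, and we write concatenation additively. The Nielsen tuple of a $G$-cover is the list of the classes attached to its branch points.
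\end{dfn}

The following standard facts are all that we quote about Hurwitz schemes. See \cite[Section 4]{We} and \cite[Section 4]{RW}; see also \cite[\S2.3]{LL} for (ii), and \cite{FV} or \cite[\S1.2]{De} for (iii).

\begin{thm}\label{hurwitz}
\begin{enumerate}
\item[\rm (i)] The $G$-covers with $k$ branch points have a coarse moduli scheme $\cH_k$ over $\ZZ[1/m]$. It is finite \'etale over the space $U_k$ of sets of $k$ distinct points of $\PP$.
\item[\rm (ii)] Each connected component of $\cH_{k,W}$ has connected fibers over $\Fb$ and over $\CC$, and the covers in these fibers all have the same Nielsen tuple.
\item[\rm (iii)] Over $\CC$, monodromy along a standard system of loops describes a $G$-cover by a tuple $(g_1,\dots,g_k)$ of nontrivial elements which generate $G$ and have product one. Their classes form the Nielsen tuple of the cover, and every such tuple $(g_1,\dots,g_k)$ occurs. Two covers lie in the same connected component if they have descriptions which are equivalent under the braid moves
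$$(\dots,g,h,\dots)\longleftrightarrow(\dots,ghg^{-1},g,\dots).$$
\end{enumerate}
\end{thm}

Put $\cH=\bigsqcup_k\cH_k$. Let $\cH_{\bar C}$ be the union of the connected components of $\cH_{\Fb}$ with Nielsen tuple $\bar C$. Each of them has dimension $|\bar C|$.

The group $\Aut(G)$ acts on $\cH$ by relabelling, and inner automorphisms act trivially. So conjugation by any $\nu\in\theta$ defines the same automorphism $\alpha_\theta$ of $\cH$. Following \cite{Tu}, let $\cH^\theta$ be the twist of $\cH_{\Fq}$ whose Frobenius acts on $\cH(\Fb)$ as $\Phi_\theta=\alpha_\theta\circ\mathrm{Frob}_q$. Thus $\cH^\theta(\Fq)$ is the set of fixed points of $\Phi_\theta$.

To make this explicit, let $\Gamma\supset\Gamma_0$ be the absolute Galois groups of $\Fq(t)$ and $\Fb(t)$. Choose $F\in\Gamma$ acting on constants as the $q$-th power. A point of $\cH(\Fb)$ is a $G$-conjugacy class of continuous surjections $\phi:\Gamma_0\to G$, and $\Phi_\theta$ sends $\phi$ to
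\begin{equation}\label{frob}
\gamma\longmapsto\nu\,\phi(F^{-1}\gamma F)\,\nu^{-1}.
\end{equation}
Since $F$ raises roots of unity to the $q$-th power, conjugation by $F$ takes a distinguished tame inertia generator at $z\in\PP(\Fb)$ to the $q$-th power of one at $z^q$. Hence $\Phi_\theta$ carries $\cH_{\bar C}$ to $\cH_{t_\theta^{-1}\bar C}$; this is the usual branch cycle argument.

\begin{dfn}
A Nielsen tuple is \emph{$\theta$-rational} if $t_\theta$ fixes it. A component of $\cH_{\Fb}$ is \emph{$\theta$-rational} if $\Phi_\theta$ preserves it, that is, if it comes from a geometrically connected component of $\cH^\theta$. We write $n_\theta(\bar C)$ for the number of $\theta$-rational components of $\cH_{\bar C}$.
\end{dfn}

By the above, $n_\theta(\bar C)=0$ unless $\bar C$ is $\theta$-rational. For a point $P$ of $\cH_{\bar C}$, put $r(P)=r(\bar C)$.

\begin{prop}\label{points}
We have
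$$\cZ_{G,N}(\Fq,X)=m\sum_\theta\#\{P\in\cH^\theta(\Fq): q^{r(P)}<X\}.$$
\end{prop}

\begin{proof}
An $N_G$-extension is the same as a continuous surjection $\psi:\Gamma\to N$ with $\psi(\Gamma_0)=G$. We have $\Gamma=\Gamma_0\rtimes\hat{\ZZ}$, where $F$ topologically generates the second factor. So $\psi$ amounts to a surjection $\phi:\Gamma_0\to G$ and an element $\nu=\psi(F)$, such that $\nu G$ generates $N/G$ and
\begin{equation}\label{pair}
\phi(F\gamma F^{-1})=\nu\,\phi(\gamma)\,\nu^{-1}\qquad\text{for all }\gamma\in\Gamma_0.
\end{equation}
By \eqref{frob}, equation \eqref{pair} has a solution $\nu\in\theta$ exactly when the class $P$ of $\phi$ is fixed by $\Phi_\theta$. The solutions in $\theta$ then form a coset of the center $Z(G)$. As $P$ has $[G:Z(G)]$ representatives $\phi$, each point of $\cH^\theta(\Fq)$ accounts for exactly $m$ pairs $(\phi,\nu)$.

Finally, the ramification is tame, so a geometric branch point of class $C$ contributes $\ind(C)$ to the degree of the discriminant of $K^H$. The norm of the discriminant is therefore $q^{r(P)}$.
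\end{proof}

\section{Rational Components of Hurwitz Schemes}

This section is devoted to the following proposition. Part (i) is an explicit form of \cite[Lemma 3.3]{EV}, and part (ii) replaces the Conway--Parker argument.

\begin{prop}\label{components}
Let $\bar C$ be a Nielsen tuple.
\begin{enumerate}
\item[\rm (i)] $\cH_{\bar C}$ has at most $m^{m^2}$ components.
\item[\rm (ii)] If $\bar C$ is $\theta$-rational and $\cH_{\bar C}$ is nonempty, then $n_\theta(m^2\bar C)\geq 1$.
\end{enumerate}
\end{prop}

We write tuples as words in letters $[g]$, for $g\in G\setminus\{1\}$, and compute in the monoid with relations $[g][h]=[ghg^{-1}][g]$. Thus equality of words means braid equivalence. The relations preserve the product $\pi(x)\in G$ of a word $x$, the subgroup generated by its letters, and its Nielsen tuple. Call $x$ \emph{closed} if $\pi(x)=1$, and \emph{generating} if its letters generate $G$. For example, $[g]^m$ is closed. Repeated use of the relations gives
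\begin{equation}\label{moves}
x\,[g]=[\pi(x)\,g\,\pi(x)^{-1}]\,x\qquad\text{and}\qquad x\,[g]=[g]\,x^g,
\end{equation}
where $x^g$ is obtained by replacing each letter $[h]$ of $x$ by $[g^{-1}hg]$.

We need three lemmas. The first two are classical (see \cite[Appendix]{FV}, \cite{EV} and \cite[Section 2]{Se}), and we include their proofs.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm (a)] A closed word is central, and is equal to each of its cyclic rotations.
\item[\rm (b)] If $z$ is generating, then $z\,[g_1]^m\cdots[g_s]^m$ depends only on $z$ and on the unordered list of the conjugacy classes of $g_1,\dots,g_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first identity in \eqref{moves} shows that closed words are central. If $x[g]$ is closed, then $\pi(x)=g^{-1}$, and the same identity gives $x[g]=[g]x$.

(b) We have $[g]^m[h]=[h][h^{-1}gh]^m$, and both $m$-th powers are central. So $z[g]^m=z[h^{-1}gh]^m$ for every $g$ whenever $[h]$ is a letter of $z$. Since these elements $h$ generate $G$, the equality holds for all $h\in G$. Apply it to each of the central factors $[g_i]^m$.
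\end{proof}

\begin{lemma}\label{bounded}
Up to braid equivalence, at most $m^{m^2}$ generating words have a given Nielsen tuple.
\end{lemma}

\begin{proof}
A generating word $x$ of length greater than $m^2$ contains some letter $[g]$ at least $m+1$ times. Move these copies to the front by the second identity in \eqref{moves}. This gives $x=[g]^mx'$, where $x'$ still contains $[g]$ and so is still generating. Repeating, we get $x=z\,[g_1]^m\cdots[g_s]^m$ with $z$ generating and of length at most $m^2$. There are at most $m^{m^2}$ such words $z$. By Lemma \ref{basic}(b), $z$ and the Nielsen tuple of $x$ determine $x$.
\end{proof}

The third lemma is the key step.

\begin{lemma}\label{power}
If $x=[g_1]\cdots[g_k]$ is closed, then
\begin{equation}\label{transfer}
x^m=[g_1]^m\cdots[g_k]^m.
\end{equation}
Consequently, closed generating words $x$ and $y$ with the same Nielsen tuple satisfy $x^{m^2}=y^{m^2}$.
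\end{lemma}

\begin{proof}
Form the directed graph with vertex set $G$ which has, for each $h\in G$ and $i\in\ZZ/k\ZZ$, an edge $(h,i)$ from $h$ to $hg_i$ labelled $[g_i]$. Call a permutation $\sigma$ of the edges a \emph{routing} if $\sigma(e)$ always starts where $e$ ends. Each cycle of a routing is a closed path, so its labels spell a closed word, defined up to rotation. By Lemma \ref{basic}(a), the product $w(\sigma)$ of these words is well defined.

We claim that $w(\sigma)$ does not depend on $\sigma$. For two routings $\sigma$ and $\sigma'$, the permutation $\sigma^{-1}\sigma'$ preserves the endpoint of every edge. It is therefore a product of transpositions $(e\ f)$ of edges with the same endpoint, and we may assume $\sigma'=\sigma\circ(e\ f)$. One of the two routings, say $\sigma$, then has $e$ and $f$ in the same cycle
$$(\sigma e,\dots,f,\ \sigma f,\dots,e).$$
In $\sigma'$ this cycle is cut into $(\sigma e,\dots,f)$ and $(\sigma f,\dots,e)$, and the other cycles are unchanged. A factor $uv$ of $w(\sigma)$ is thus replaced by the two factors $u$ and $v$, which proves the claim.

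The routing $(h,i)\mapsto(hg_i,i+1)$ has $m$ cycles, each spelling $x$. The routing $(h,i)\mapsto(hg_i,i)$ has, for each $i$, exactly $m/\ord(g_i)$ cycles spelling $[g_i]^{\ord(g_i)}$. Comparing the two gives \eqref{transfer}.

For the last assertion, \eqref{transfer} and Lemma \ref{basic}(b) give $zx^m=zy^m$ for every generating $z$. Since $m\geq2$, we can replace the $m$ central factors of $(x^m)^m$ by $y^m$ one at a time, taking for $z$ the product of the others.
\end{proof}

\begin{proof}[Proof of Proposition \ref{components}]
Part (i) follows from Lemma \ref{bounded} and Theorem \ref{hurwitz}(ii), (iii).

For (ii), put $M=m^2$ and let $\mu:\PP\to\PP$ be the map $t\mapsto t^M$. Over $\ZZ[1/m]$, it is \'etale away from $0$ and $\infty$. Let $\cH^\circ\subset\cH$ be the open subscheme of covers unbranched at $0$ and $\infty$. For a family $Y$ of such covers, $\mu^*Y$ is smooth with \'etale branch divisor, because the branch loci of $Y$ and $\mu$ are disjoint. Its geometric fibers are connected, because $\mu$ is totally ramified at $0$ while $Y$ is unramified there. So pullback defines a morphism of coarse moduli schemes
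$$\mu^*:\cH^\circ\longrightarrow\cH$$
over $\ZZ[1/m]$. It commutes with $\Aut(G)$, and hence with $\Phi_\theta$.

Now let $Y$ be a cover in $\cH^\circ(\CC)$. Choose a closed topological disc $D\subset\CC^\times$ with the branch points in its interior, and trivialize $Y$ over the complementary disc. Loops in $D$, based on its boundary, then describe $Y$ by a closed generating word $x$. The set $\mu^{-1}(D)$ consists of $M$ disjoint discs, over each of which $\mu^*Y$ is a copy of $Y|_D$. Over the rest of the sphere, $\mu^*Y$ inherits the trivialization. Joining a base point to these discs by disjoint arcs, we see that $\mu^*Y$ is described by $x^M$. By Lemma \ref{power}, this word depends only on the Nielsen tuple of $Y$.

Let $V$ be the open and closed part of $\cH^\circ_W$ with Nielsen tuple $\bar C$. We have just shown that $\mu^*$ maps $V_\CC$ into a single component $T$ of $\cH_W$, whose Nielsen tuple is $M\bar C$. As $V$ is flat over $W$, its generic fiber is dense, so $\mu^*(V)\subseteq T$. The set $V(\Fb)$ is nonempty, since $\cH_{\bar C}$ is nonempty and so maps onto $U_{|\bar C|,\Fb}$. It is stable under $\Phi_\theta$, since $\bar C$ is $\theta$-rational. Its image is therefore a nonempty $\Phi_\theta$-stable subset of $T_{\Fb}$, which is a single component by Theorem \ref{hurwitz}(ii). Since $\Phi_\theta$ permutes the components, it preserves this one.
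\end{proof}

\section{Malle's Conjecture over $\Fq(t)$}

Define the weighted number of rational components by
$$\cZ'_{G,N}(\Fq,X)=\sum_\theta\ \sum_{\bar C:\ q^{r(\bar C)}<X}n_\theta(\bar C)\,q^{|\bar C|}.$$
T\"urkelli indexes his twists by the generators of $N/G\Cen_N(G)$ instead of those of $N/G$. Both $t_\theta$ and $\alpha_\theta$ depend only on the image of $\theta$ in that quotient, and every generator of the quotient is the image of the same positive number of $\theta$. So in the split case our $b(G,N,\Fq)$ equals his, and our $\cZ'_{G,N}$ is a constant multiple of his.

\begin{thm}\label{count}
Unconditionally, we have
$$\cZ'_{G,N}(\Fq,X)\asymp X^{a(G)}(\log X)^{b(G,N,\Fq)-1}.$$
\end{thm}

\begin{proof}
Fix $\theta$, and write $a=a(G)$, $b=b_\theta$ and $R=\log_qX$. It suffices to show that
$$\Sigma:=\sum_{r(\bar C)<R}n_\theta(\bar C)\,q^{|\bar C|}\ \asymp\ q^{aR}R^{b-1}.$$
Let $\bar O_1,\dots,\bar O_b$ be the orbits of $t_\theta$ on $\mathcal{C}(G)$, regarded as Nielsen tuples. They satisfy $|\bar O_j|=a\,r(\bar O_j)$.

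\emph{Upper bound.} A $\theta$-rational tuple has the form $\bar C'+\bar C''$, where $\bar C'=\sum_jn_j\bar O_j$ and $\bar C''$ has no entry in $\mathcal{C}(G)$. The condition $r(\bar C'+\bar C'')<R$ reads $|\bar C'|<aR-a\,r(\bar C'')$. At most $(k+1)^{b-1}$ tuples $\bar C'$ have length $k$. Using Proposition \ref{components}(i) and summing first over $\bar C'$, we get
$$\Sigma\ \ll\ q^{aR}R^{b-1}\sum_{\bar C''}q^{|\bar C''|-a\,r(\bar C'')}\ \leq\ q^{aR}R^{b-1}\prod_{C}\frac{1}{1-q^{1-a\ind(C)}}.$$
Here $C$ runs over the nontrivial classes outside $\mathcal{C}(G)$. The geometric series converge because $a\ind(C)>1$ for these classes.

\emph{Lower bound.} Let $\bar E$ be the Nielsen tuple of the word listing each nontrivial element of $G$ once. It is $\theta$-rational, because $g\mapsto\nu^{-1}g^q\nu$ permutes these elements. Given $n_1,\dots,n_b\geq0$, put $\bar D=\bar E+\sum_jn_j\bar O_j$. Choose representatives $g_1,\dots,g_k$ of the entries of $\bar D$ which include every nontrivial element of $G$. The word $[g_1]^m\cdots[g_k]^m$ is closed and generating, so $\cH_{m\bar D}$ is nonempty by Theorem \ref{hurwitz}. Proposition \ref{components}(ii) now gives $n_\theta(\bar C)\geq1$ for
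$$\bar C=m^3\bigl(\bar E+n_1\bar O_1+\dots+n_b\bar O_b\bigr).$$
Fix a small $\epsilon>0$ and let $R$ be large. Choose $n_1,\dots,n_{b-1}\leq\epsilon R$ freely, and then take $n_b$ as large as $r(\bar C)<R$ allows. This gives $\gg R^{b-1}$ distinct tuples. Each has $r(\bar C)=R-O(1)$, and hence $|\bar C|=aR-O(1)$. So $\Sigma\gg q^{aR}R^{b-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every point of $\cH^\theta(\Fq)$ lies on exactly one component, and that component is $\theta$-rational. By (A), a $\theta$-rational component of $\cH_{\bar C}$ carries $q^{|\bar C|}$ such points. Proposition \ref{points} then gives $\cZ_{G,N}=m\,\cZ'_{G,N}$, and Theorem \ref{count} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corEV}]
For $G=N$ we have $t_\theta(C)=C^q$, so $b(N,N,\Fq)=b(N,\Fq)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corKl}]
The function $\cZ_N$ is the sum of the $\cZ_{G,N}$ over the normal subgroups $G$ with cyclic quotient. The least index in $N$ is $2$, and it is attained only by the four $3$-cycles. The only normal subgroups containing a $3$-cycle are $N$ and $G_1=\langle(123),(456)\rangle$, so every other $G$ has $a(G)<1/2$. For $G=N$, the $q$-th power map exchanges the two classes of $3$-cycles, so $b(N,N,\Fq)=1$. For $G=G_1$, take $\nu=(14)(25)(36)$. The orbits of $t_\theta$ are $\{(123),(465)\}$ and $\{(132),(456)\}$, so $b(G_1,N,\Fq)=2$. Now apply Theorem \ref{main} to each $G$.
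\end{proof}

\end{document}
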